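\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}\newcommand{\eps}{\epsilon}\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}\newcommand{\sg}{\mathsf g}\newcommand{\sk}{\mathsf k}
\newcommand{\Stab}{\operatorname{Stab}}\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

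\begin{document}
\title{Joyce structures and Frobenius structures for ADE quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ADE quiver we construct a Joyce structure whose Stokes data are the Donaldson--Thomas invariants of the quiver, and which is compatible with the Frobenius structure of the root system. Bridgeland obtained such a structure for A$_2$. We also determine which Frobenius manifolds admit a compatible Joyce structure, characterise all compatible structures in the ADE case, and show that no Poisson family of solutions to the associated Riemann--Hilbert problem can satisfy the growth condition at infinity.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{B} Bridgeland proposed that the Donaldson--Thomas (DT) invariants of a CY$_3$ category should be the Stokes data of a geometric structure, called a Joyce structure. The final theorem of that paper says that for the A$_2$ quiver this structure is compatible with the Frobenius structure of the A$_2$ root system. It is left open whether this is an accident. Our purpose is to show that every ADE quiver has a Joyce structure with these two properties, and to characterise compatibility in these cases.

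\subsection{Compatible structures}
We use the definition of \cite[\S\S4.4--4.5]{B}. A Joyce structure on a complex manifold $M$ consists of a flat torsion-free connection $\nabla$, a flat lattice of full rank in $\cT^*_M$, an integral skew form $\eta$ on this lattice, a vector field $E_J$, and a function $J$ on a dense open subset of $\cT_M$. Locally there are co-ordinates $z_i$ such that the $dz_i$ span the lattice and $E_J=\sum z_i\partial/\partial z_i$. Let $\theta_i$ be the induced fibre co-ordinates. Then $J$ must be odd in $\theta$ and homogeneous of degree $-1$ in $z$, with meromorphic second $\theta$-derivatives and $2\pi\ii$-periodic third $\theta$-derivatives, and must satisfy
\begin{equation}\label{heav}
\frac{\partial^2J}{\partial\theta_i\partial z_j}-\frac{\partial^2J}{\partial\theta_j\partial z_i}=\sum_{p,q}\eta_{pq}\frac{\partial^2J}{\partial\theta_i\partial\theta_p}\frac{\partial^2J}{\partial\theta_j\partial\theta_q}.
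\end{equation}
The deformed Joyce connection is spanned by the vector fields
\begin{equation}\label{def}
\frac{\partial}{\partial z_i}+\frac1\eps\frac{\partial}{\partial\theta_i}+\sum_{p,q}\eta_{pq}\frac{\partial^2J}{\partial\theta_i\partial\theta_p}\frac{\partial}{\partial\theta_q},\qquad \eps\frac{\partial}{\partial\eps}+\sum_iz_i\frac{\partial}{\partial z_i}.
\end{equation}
If $J$ is holomorphic near $\theta=0$, its third $\theta$-derivatives there form a symmetric tensor $c_J$. The linear Joyce connection, the Joyce form and (when this form is non-degenerate) the diamond product are given by
\[\nabla^J_XY=\nabla_XY-\eta(c_J(X,Y,-),-),\qquad g_J=c_J(E_J,-,-),\qquad g_J(X\diamond_JY,-)=c_J(X,Y,-).\]
The \emph{Frobenius condition} says that $\diamond_J$ is defined and associative.

Now let $(M,g,*,e,E)$ be a Frobenius manifold of conformal dimension $d$, with Levi-Civita connection $D$. Assume it is discriminant-free, so that $U=E*(-)$ is invertible. Put $\mu=(2-d)/2$ and
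\begin{gather*}
V(X)=D_XE-\mu X,\qquad X\diamond Y=U^{-1}(X*Y),\\
\nabla^{(s)}_XY=D_XY-(V+s)(X\diamond Y),\qquad \eta_0(g(X,-),g(Y,-))=-g(VX,Y).
\end{gather*}
A Joyce structure on $M$ is \emph{compatible} with the Frobenius structure if $g_J$ and $\diamond_J$ are nonzero constant multiples of $g$ and $\diamond$. Bridgeland asks \cite[\S7.4]{B} for a natural construction of a compatible structure. Our first result gives one whenever one can exist.

\begin{thm}\label{A}
A discriminant-free Frobenius manifold admits a compatible Joyce structure if and only if $d\neq2$ and, for some $\kappa\in\C^*$, the form $\kappa^{-1}\eta_0$ is integral on a $\nabla^{(0)}$-flat lattice of full rank. In that case one can take
\[\nabla=\nabla^{(0)},\qquad\eta=\kappa^{-1}\eta_0,\qquad E_J=\mu^{-1}E,\qquad J(\theta)=\frac\kappa6\,g(\theta\diamond\theta,\theta).\]
\end{thm}

\subsection{The ADE quivers}
Fix an ADE quiver with $n\geq2$ vertices, Coxeter number $h$ and degrees $d_1\leq\dots\leq d_n=h$. (Type A$_1$ is treated in \cite[\S8]{B}.) The orbit space $B=\fh/W$ is a Frobenius manifold with flat co-ordinates $t_k$ of weight $d_k$, and its discriminant-free part is $M=\fh^{\rm reg}/W$. Normalisations are fixed in Sections \ref{ade} and \ref{lie}.

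Let $\Stab$ be the principal component of the stability space of the CY$_3$ category of the quiver, and $\Br$ the group generated by spherical twists. Let $\Gamma$ be the Grothendieck group, with Euler form $\la-,-\ra$. The DT invariants define a Riemann--Hilbert (RH) problem, recalled in Section \ref{rh}. It prescribes the jumps (RH1), the asymptotics at $\eps=0$ (RH2) and the growth at $\eps=\infty$ (RH3) of torus-valued maps $X_r$ on half-planes $\bH_r$.

\begin{thm}\label{main}
There is a local isomorphism $f\colon M\to\Stab/\Br$ with the following properties.
\begin{itemize}
\item[(i)] The central charges are $\nabla^{(0)}$-flat co-ordinates, and $\eta_0(dZ(\gamma),dZ(\gamma'))=\pi\ii\la\gamma,\gamma'\ra$. The central charges, the Euler form and the function
\[J(\theta)=\frac{\pi\ii}6\,g(\theta\diamond\theta,\theta)\]
define a Joyce structure on $M$ which is compatible with the Frobenius structure.
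\item[(ii)] The Stokes data of this structure are the DT invariants. That is, near each $t\in M$ and for each non-active ray $r$, the connection \eqref{def} has a flat section $X_r$, meromorphic for all $\theta$ and all $\eps\in\bH_r$. These sections are Poisson in $\theta$, and satisfy {\rm(RH1)} and {\rm(RH2)} for every $\theta$.
\item[(iii)] They satisfy {\rm(RH3)} if $\theta$ lies in the span of those $\partial/\partial t_k$ with $2d_k\geq h+2$.
\end{itemize}
\end{thm}

Our next result applies to arbitrary Joyce functions. Its condition (ii) mentions neither the metric nor the product of the Frobenius structure.

\begin{thm}\label{rigid}
Let $J'$ be any Joyce function on $\cT_M$ with the same central charges and skew form, holomorphic near the zero-section. The following are equivalent:
\begin{itemize}
\item[(i)] $J'$ is compatible with the Frobenius structure;
\item[(ii)] $\nabla^{J'}$ extends holomorphically to $B$, and $J'$ satisfies the Frobenius condition;
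\item[(iii)] the cubic Taylor term of $J'$ is the function $J$ of Theorem \ref{main}.
\end{itemize}
\end{thm}

\subsection{Limits of the result}
One would like (RH3) to hold for all $\theta$. If the Poisson condition of \cite[\S6.6]{B} is imposed this is impossible, whichever Joyce structure is used.

\begin{thm}\label{nogo}
Take $\sigma\in\Stab$ and a non-empty open set $\cU\subset\Hom(\Gamma,\C)$. No family of maps $X_r(\theta,\eps)$, meromorphic on $\cU\times\bH_r$ and Poisson in $\theta$, satisfies {\rm(RH1)} and {\rm(RH3)} for all $\theta\in\cU$.
\end{thm}

For A$_2$ it is asserted in \cite[\S10.4]{B} and \cite{BM} that the solution given there has a finite limit as $\eps\to\infty$. By Theorem \ref{nogo} this cannot be reconciled with that solution being Poisson. We note that the rescaling behind the assertion does not control the term $r^2/4p^2$ of the potential, which it multiplies by $\eps^{4/5}$. We make no use of the assertion.

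Two things are not proved here. First, later definitions of a Joyce structure \cite{BS} require the \emph{second} $\theta$-derivatives of $J$ to be periodic. The A$_2$ function of \cite{B} has this property. Ours does not, nor do the uncoupled and conifold examples of \cite{B}, and our $X_r$ depend on $\theta$ rather than on $\exp(\theta)$. Second, we do not prove or use that $f$ is bijective. For the expected isomorphism see \cite{IQ}, and \cite{I} for type A.

\subsection{Relation to previous work}
The isomonodromic construction of \cite{B,BM} was extended to A$_{2k}$ by Dunajski and Moy \cite{DM}, and to the zero-residue locus in type A$_3$ by Bridgeland and Del Monte \cite{BdM}. For the potential $x^4+tx^2+2H$ the latter authors find the $\nabla^J$-flat co-ordinate $H-t^2/8$, whereas the Frobenius flat co-ordinate is $H-t^2/16$. So that construction does not give compatibility there. Cubic solutions of \eqref{heav} are known to arise from symplectic changes of co-ordinates \cite[\S2]{DM}. Barbieri, Stoppa and Sutherland \cite{BSS} recover the A$_n$ Frobenius manifolds from stability data by a different, formal, method. The connections $\nabla^{(s)}$ are Dubrovin's \cite{D2}.

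The idea that opers should solve the RH problem at $\theta=0$ is due to Gaiotto \cite{G}; see Allegretti \cite{Al} for quadratic differentials, and \cite{BR} for a cluster-theoretic approach in type ADE. The shift by $\eps\theta$ already occurs in \cite[\S9]{B}. Our opers and their functional relations are of the kind found in the ODE/IM correspondence, and Section \ref{stokes} owes much to \cite{MRV}. We carry out WKB analysis only near one point of $M$, and then spread the result by unique continuation, using a sectorial normal form in the manner of Martinet and Ramis \cite{MR}.

\subsection{Plan of the paper}
Section 2 proves Theorem \ref{A}. Section 3 recalls the DT theory of Dynkin quivers. Section 4 studies a family of opers, and Section 5 deduces Theorem \ref{main}. Theorems \ref{rigid} and \ref{nogo} are proved in Sections 6 and 7.

\section{Joyce structures from Frobenius structures}

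In this section we prove Theorem \ref{A} and describe the flat sections of the resulting connection in the ADE case.

\subsection{The construction}
Write $m_X=X*(-)$ and $K_X=U^{-1}m_X$. These operators are self-adjoint and commute, while $V$ is skew-adjoint and $D$-flat. The Frobenius axioms give $(D_Xm)_Y=(D_Ym)_X$ and $D_XU=m_X+[V,m_X]$. Hence
\begin{equation}\label{DK}
(D_XK)_Y-(D_YK)_X=K_XVK_Y-K_YVK_X.
\end{equation}
It follows that $\nabla=\nabla^{(0)}=D-VK$ is flat. It is torsion-free, it satisfies $\nabla_XE=\mu X$, and it preserves $\eta_0$ because $(VK_X)V+V(VK_X)^*=0$.

\begin{lemma}\label{cubic}
Take $\eta=\kappa^{-1}\eta_0$. Suppose $J$ is odd and holomorphic near $\theta=0$, and write $c_J(X,Y,Y')=\kappa\,g((K_X+N_X)Y,Y')$. The part of \eqref{heav} which is quadratic in $\theta$ is equivalent to
\begin{equation}\label{N}
(D_YN)_X-(D_XN)_Y=N_XVN_Y-N_YVN_X.
\end{equation}
\end{lemma}

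\begin{proof}
Put $K'=K+N$, $X=\partial/\partial z_i$ and $Y=\partial/\partial z_j$. Take the $\theta$-Hessian of \eqref{heav} at $\theta=0$, divide by $\kappa$, and use $g$ to view the result as an operator. The right side becomes $K'_XVK'_Y-K'_YVK'_X$. Since $\nabla=D-VK$, the left side becomes
\[(D_YK')_X-(D_XK')_Y+(K'_XVK_Y-K_YVK'_X)-(K'_YVK_X-K_XVK'_Y).\]
Now expand and use \eqref{DK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For a cubic function both sides of \eqref{heav} are quadratic, so Lemma \ref{cubic} with $N=0$ shows that the stated $J$ satisfies \eqref{heav}. Its third derivatives are independent of $\theta$, hence periodic. The flow of $E$ preserves $\diamond$ and $\mathcal L_Eg=2\mu g$, so $\mathcal L_{E_J}c_J=2c_J$, which is the required homogeneity. Finally $g_J=\kappa\mu^{-1}g$ and $\diamond_J=\mu\diamond$. Note also that $\nabla^J=D$.

Conversely, a compatible structure has $c_J(X,Y,-)=\kappa\,g(X\diamond Y,-)$ for some $\kappa\in\C^*$. By \cite[\S7.5]{B} it has $d\neq2$, $\nabla=\nabla^{(0)}$ and $\nabla^J=D$. The definition of $\nabla^J$ then gives $\eta=\kappa^{-1}\eta_0$.
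\end{proof}

\subsection{The ADE Frobenius manifolds}\label{ade}
We recall the following from \cite[Lecture 4]{D1} and \cite{D2}. Write $\partial_k=\partial/\partial t_k$, $s\cdot t=(s^{d_k}t_k)_k$ and $a_k=(d_k-1)/h$. Then
\[e=\partial_n,\qquad E=\frac1h\sum_kd_kt_k\partial_k,\qquad\mu=\frac{h+2}{2h},\qquad V\partial_k=(a_k-\tfrac12)\partial_k,\qquad\sum_kd_k=\frac{n(h+2)}2.\]
The structure constants of $*$ are polynomials independent of $t_n$, and $(\cT_{B,0},*)$ is the Jacobi algebra of the ADE singularity. The metric $g(U^{-1}-,-)$ on $M$ has Levi-Civita connection $\nabla^{(1/2)}$, and is induced by a $W$-invariant form $(-,-)$ on $\fh$. We scale $g$ so that roots have square length $2$. At the point $\be=(0,\dots,0,1)\in M$ the operator $U$ is the identity.

The flat co-ordinates make $B$ a vector space, so $t-\eps\theta\in B$ is defined for $\theta\in\cT_{M,t}$.

\begin{lemma}\label{flat}
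Let $J$ be as in Theorem \ref{A}. If $F(s\cdot t,s^{(h+2)/2}\eps)=F(t,\eps)$, then $F(t-\eps\theta,\eps)$ is annihilated by the vector fields \eqref{def}.
\end{lemma}

\begin{proof}
Write $\theta=\sum v_k\partial_k$. As $J$ is cubic, the $\eps$-independent parts of the first fields in \eqref{def} are the horizontal lifts for $\nabla^J=D$. So these fields have the same span as the $\partial/\partial t_k+\eps^{-1}\partial/\partial v_k$, which kill $t-\eps\theta$. The last field rescales $\eps$ and transports $t$ and the vector $\eps\theta$ by the flow of $E_J$. This flow is linear on $B$, so it transports $t-\eps\theta$ in the same way.
\end{proof}

\section{BPS structures of Dynkin quivers}

In this section we describe the BPS automorphisms in terms of cluster co-ordinates. The material is standard.

\subsection{Hearts}
By a \emph{heart} we mean one reachable from the standard heart by simple tilts. We use the following results of \cite{KY,KQ,Q,QW}.
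\begin{itemize}
\item[(H1)] A heart has finite length and finitely many indecomposables. Its simple objects $S_1,\dots,S_n$ are spherical, and their classes $\gamma_j$ form a basis of $\Gamma$. Put $b_{kj}=\la\gamma_k,\gamma_j\ra$. The forward tilt at $S_k$ has simple classes $-\gamma_k$ and $\gamma_j+[b_{kj}]_+\gamma_k$ for $j\ne k$. Tilting at $S_k$ and then at $S_k[1]$ is the action of the inverse twist in $S_k$, and these $n$ twists generate $\Br$.
\item[(H2)] $\Stab$ consists of the stability conditions $\sigma=(Z,\cP)$ for which $\cP(0,1]$ is a heart. It is simply connected, and $\Br$ acts freely on it.
\item[(H3)] Given a heart $\cA$, each $\Br$-orbit of hearts contains one obtained from $\cA$ by a sequence of forward tilts at objects of $\cA$.
\end{itemize}

Call an angle $\phi\in\R$, or the ray $\R_{>0}e^{\ii\phi}$, \emph{active} if $\cP(\phi/\pi)\neq0$, and put $\cA_\sigma(\phi)=\cP(\phi/\pi,\phi/\pi+1]$. There are finitely many active rays. For generic $\sigma$ each active angle carries one stable object. Its class has BPS invariant $1$, and $\cA_\sigma(\phi)$ undergoes the forward tilt at it as $\phi$ increases. Perturbing an arbitrary $\sigma$ to a generic one gives:
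\begin{itemize}
\item[(H4)] If $\phi<\phi'$ are non-active, then $\cA_\sigma(\phi')$ is obtained from $\cA_\sigma(\phi)$ by finitely many forward tilts, at $\sigma$-semistable objects whose angles lie in $(\phi,\phi')$.
\end{itemize}

\subsection{Cluster co-ordinates}
As in \cite[\S6.8]{B}, put $\hat\Gamma=\Gamma\oplus\Gamma^\vee$, with $\la\gamma,\lambda\ra=-\lambda(\gamma)$ for $\gamma\in\Gamma$ and $\lambda\in\Gamma^\vee$. To each heart $\cA$ attach a torus with characters $X_{\cA,\beta}$, $\beta\in\hat\Gamma$. If $\cA'$ is the forward tilt of $\cA$ at a simple object of class $\gamma$, identify the two function fields by
\begin{equation}\label{tilt}
X_{\cA',\beta}=X_{\cA,\beta}\,(1+X_{\cA,\gamma})^{-\la\gamma,\beta\ra}.
\end{equation}
These identifications are consistent. Indeed, $\Stab$ is simply connected, so closed sequences of tilts are generated by squares and pentagons, and for these consistency is the wall-crossing formula \cite[\S10.2]{B}. Applying \eqref{tilt} twice and using (H1) gives
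\begin{equation}\label{br}
X_{b\cA,b\gamma}=X_{\cA,\gamma}\qquad(b\in\Br,\ \gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{cone}
Let $\cA,\cA'$ be hearts with simple classes $\gamma_j,\gamma'_j$. If all $X_{\cA,\gamma_j}$ and all $X_{\cA',\gamma'_j}$ tend to $0$ along some sequence of points, then $\cA'\in\Br\cdot\cA$.
\end{lemma}

\begin{proof}
By \eqref{br} we may take $\cA'$ as in (H3). Then $X_{\cA',\beta}/X_{\cA,\beta}\to1$ by \eqref{tilt}. If the sequence of tilts is non-empty, its last step produces a simple object lying in $\cA[1]$, whose co-ordinate tends to $\infty$.
\end{proof}

For $\gamma\in\Gamma$ the class $\gamma-\la\gamma,-\ra\in\hat\Gamma$ is orthogonal to $\Gamma$, so its character $p_\gamma$ is independent of $\cA$. The \emph{cluster variables} of $\cA$ are the functions $A_j=X_{\cA,-\gamma_j^\vee}$, where $(\gamma_j^\vee)$ is the dual basis. The $A_j$ and $p_{\gamma_j}$ form a basis of characters, and $X_{\cA,\gamma_k}=p_{\gamma_k}\prod_jA_j^{-b_{kj}}$. The forward tilt at $S_k$ changes only $A_k$, by the exchange relation
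\begin{equation}\label{exch}
A_kA_k'=\prod_jA_j^{[b_{kj}]_+}+p_{\gamma_k}\prod_jA_j^{[-b_{kj}]_+}.
\end{equation}
By the Laurent phenomenon \cite{FZ2}, every cluster variable is regular on every one of our tori.

\subsection{Bipartite hearts}\label{belt}
Let $I_0\sqcup I_1$ be the bipartition of the Dynkin diagram. Put $I_m=I_{m\bmod2}$, and write $i\sim j$ for adjacency. The category does not depend on the orientation of the quiver. So there is a heart $\cA_1$ with simple classes $\gamma_{i,1}$ ($i\in I_0$) and $-\gamma_{j,0}$ ($j\in I_1$), whose only nonzero pairings are $\la\gamma_{i,1},-\gamma_{j,0}\ra=1$ for $i\sim j$ and their opposites. Define $\gamma_{i,m}$ for all $i\in I_{m-1}$ by the \emph{mesh relation}
\[\gamma_{j,m-1}+\gamma_{j,m+1}=\sum_{i\sim j}\gamma_{i,m}.\]
By (H1) there are hearts $\cA_m$ with simple classes $\gamma_{i,m}$ and $-\gamma_{j,m-1}$, such that $\cA_{m+1}$ is obtained from $\cA_m$ by tilting at all the $\gamma_{i,m}$. Denote the cluster variables of $\cA_m$ by $A_{i,m-1}$ ($i\in I_{m-1}$) and $A_{j,m}$ ($j\in I_m$). Then \eqref{exch} reads
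\begin{equation}\label{Tsys}
A_{i,m-1}A_{i,m+1}=\prod_{j\sim i}A_{j,m}+p_{\gamma_{i,m}}.
\end{equation}

The $2n$ functions $A_{i,m}$ with $-1\leq m\leq2$ generate the function field. View them as co-ordinates on $\C^{2n}$, and let $\cV\subset\C^{2n}$ be the open set where the $p_{\gamma_{i,1}}$ and $p_{\gamma_{j,0}}$ given by \eqref{Tsys} are nonzero. Outside codimension two, $\cV$ is covered by the tori of $\cA_1$ and of $n$ of its simple tilts. Hence \emph{a function or differential form which is regular on all the tori is regular on $\cV$.}

\subsection{Riemann--Hilbert problem}\label{rh}
We untwist the torus using the quadratic refinement which is $-1$ on the simple classes of one heart, and hence of all. Fix $\sigma\in\Stab$ and $\theta\in\Hom(\Gamma,\C)$. For each non-active ray $r=\R_{>0}e^{\ii\phi}$ let $\bH_r=\{\eps:\Re(e^{-\ii\phi}\eps)>0\}$. The problem of \cite[\S6.5]{B} asks for meromorphic maps $X_r\colon\bH_r\to\Hom(\Gamma,\C^*)$ such that:
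\begin{itemize}
\item[(RH1)] on overlaps the $X_{r,\gamma}$ are related in the same way as the $X_{\cA_\sigma(\phi),\gamma}$;
\item[(RH2)] $X_{r,\gamma}(\eps)\,e^{Z(\gamma)/\eps}\to e^{\theta(\gamma)}$ as $\eps\to0$ in $\bH_r$;
\item[(RH3)] $|\eps|^{-k}<|X_{r,\gamma}(\eps)|<|\eps|^k$ for some $k$ and all large $\eps\in\bH_r$.
\end{itemize}
A family of such maps is \emph{Poisson} if $\{\log X_{r,\gamma},\log X_{r,\gamma'}\}=\la\gamma,\gamma'\ra$, where $\{\theta(\gamma),\theta(\gamma')\}=\la\gamma,\gamma'\ra$.

\section{A family of opers}

In this section we use Stokes data to define a map $B\times\widetilde{\C^*}\to\cV$, and compute its asymptotics near $\be$. Here $\widetilde{\C^*}$ is the universal cover of the punctured $\eps$-plane. The letter $C$ denotes various positive constants.

\subsection{Lie algebra formalities}\label{lie}
Let $G$ be the simply connected group of the given type, and $2\rho$ the semisimple element of a principal $\mathfrak{sl}_2$ in its Lie algebra $\mathfrak g$. The Kostant section \cite{K2} is a polynomial section $\sk\colon B\to\mathfrak g$ of the adjoint quotient satisfying
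\begin{equation}\label{hom}
\sk(s\cdot t)=s\Ad(s^\rho)\,\sk(t).
\end{equation}
The element $\Lambda=\sk(\be)$ is regular semisimple. We take $\fh$ to be its centraliser and write $\fh^\perp$ for the sum of the root spaces. The element $\dot c=\exp(2\pi\ii\rho/h)$ multiplies $\Lambda$ by $e^{-2\pi\ii/h}$, and acts on $\fh$ as a Coxeter element $c$ \cite{K1}. Since $\dot c$ fixes $\rho$ and has no fixed vector in $\fh$, we have $\rho\in\fh^\perp$.

Choose simple roots $\alpha_i$ so that $c=c_0c_1$, where $c_m$ is the product of the simple reflections indexed by $I_m$. For $i\in I_m$ define weights by $\omega_{i,m+2}=c\,\omega_{i,m}$, where $\omega_{i,m}$ is the fundamental weight $\omega_i$ if $m\in\{0,1\}$. They satisfy the mesh relation, so we can identify $\Gamma$ with the weight lattice by setting $\gamma_{i,m}=\omega_{i,m-1}$. Evaluating on fundamental weights gives
\begin{equation}\label{euler}
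\la\gamma,\gamma'\ra=((c-c^{-1})\gamma,\gamma').
\end{equation}

Let $(M_i)$ be a positive eigenvector of the adjacency matrix; its eigenvalue is $2\cos(\pi/h)$. The numbers $M_ie^{\ii\pi m/h}$ satisfy the mesh relation, so they define an eigenvector of $c$ for the simple eigenvalue $e^{-2\pi\ii/h}$. We are free to rescale $t_n$, $e$ and $*$, since this does not change $\diamond$. By \eqref{hom} we may therefore assume that $\omega_{i,m}(\Lambda)=M_ie^{\ii\pi m/h}$.

Let $L_i$ be the fundamental representation and put $\tau_m=-\pi m/h$. For each weight $\nu\neq\omega_{i,m}$ of $L_i$ we have
\begin{equation}\label{dom}
\Re\big(e^{\ii\tau}(\omega_{i,m}-\nu)(\Lambda)\big)>0\qquad\text{when }|\tau-\tau_m|<\pi/h.
\end{equation}
Indeed, $\Re(e^{\ii\tau}\alpha_j(\Lambda))$ is a positive multiple of $\sin(\tau+\pi/h)$ for $j\in I_0$, and of $-\sin\tau$ for $j\in I_1$. This proves \eqref{dom} for $m\in\{0,1\}$ and $\tau\in[\tau_1,\tau_0]$. The other cases follow by applying $c_1$ and $c_0$, which act on $\Re(e^{\ii\tau}\Lambda)$ by reflecting $\tau$ in $\tau_0$ and $\tau_1$ respectively.

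Choose nonzero vectors $v_{i,m}\in L_i$ of weight $\omega_{i,m}$ with $v_{i,m+2}=\dot c\,v_{i,m}$. Let $v^*_{i,m}\in L_i^*$ be the dual weight vectors. For $y\in G$, $i\notin I_k$ and $l\equiv k\bmod 2$ we have
\begin{equation}\label{minor}
\det\big(v^*_{i,l+b}(y\,v_{i,k+a})\big)_{a,b=\pm1}=\prod_{j\sim i}v^*_{j,l}(y\,v_{j,k}).
\end{equation}
Multiplying $y$ by powers of $\dot c$ reduces this to the case $k=l\in\{0,1\}$, which is the generalised minor identity \cite[Theorem 1.17]{FZ1}.

\subsection{Formal solutions}
We study the equation
\begin{equation}\label{oper}
\eps\,\psi'(x)+\sk(t+x^2\be)\,\psi(x)=0.
\end{equation}
By \eqref{hom} its coefficient equals $x^{2/h}\Ad(x^{2\rho/h})\sk(\be+x^{-2/h}\cdot t)$. For large $x$ on the universal cover of $\C^*$ we can therefore write, in a unique way,
\[\sk(t+x^2\be)=\Ad(\sg)\,\xi,\qquad\xi\in\fh^{\rm reg},\qquad\sg^{-1}\sg'\in\fh^\perp,\]
with $x^{-2\rho/h}\sg$ a holomorphic function of $x^{-2/h}\cdot t$ equal to $1$ at the origin. The condition on $\sg^{-1}\sg'$ can be arranged because $\rho\in\fh^\perp$. The functions $\sg$ and $\xi$ continue, as multi-valued functions of $x^2$, wherever $t+x^2\be\in M$.

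Expand $\xi=x^{2/h}\Lambda+\cdots$ in powers of $x^{-2/h}$, and let $R=R(t)$ be the coefficient of $x^{-1}$. Let $S(x)$ be the termwise primitive, which contains $R\log x$ and has no constant term. Uniqueness gives
\begin{equation}\label{mon}
\sg(e^{-\ii\pi}x)=\sg(x)\dot c^{-1},\quad\xi(e^{-\ii\pi}x)=c\,\xi(x),\quad cR=-R,\quad S(e^{-\ii\pi}x)=-cS(x)-\ii\pi R.
\end{equation}

The gauge transformation $\sg e^u$, with $u\in\fh^\perp$, replaces the coefficient in \eqref{oper} by
\begin{equation}\label{gauge}
\eps\,e^{-u}(e^u)'+\Ad(e^{-u})(\xi+\eps\,\sg^{-1}\sg').
\end{equation}

\begin{lemma}\label{gev}
There is a unique formal series $\hat u=\sum_{k\geq1}u_k\eps^k$ in $\fh^\perp$ for which \eqref{gauge} lies in $\fh$. The result has the form $\hat\xi=\xi+\sum_{k\geq2}\xi_k\eps^k$, and $|\xi_k|\leq C^kk!$ locally uniformly where $t+x^2\be\in M$. For large $x$ we have $u_k=O(x^{-k(1+2/h)})$ and $|\xi_k|\leq C^kk!\,|x|^{2/h-k(1+2/h)}$.
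\end{lemma}

\begin{proof}
The operator $\operatorname{ad}\xi$ is invertible on $\fh^\perp$. By the implicit function theorem the condition reads $u=F(x,t,\eps u',\eps)$, where $F$ is holomorphic and bounded when its last two arguments are small, and vanishes when they do. Iterating $N$ times from $u=0$ gives $\hat u$ modulo $\eps^{N+1}$. At each step shrink the $x$-disc by an amount proportional to $1/N$. Cauchy's estimate then shows that $u$ and $\eps u'$ stay bounded for $|\eps|\leq1/(CN)$. Cauchy's estimate in $\eps$ gives $|\xi_N|\leq C(CN)^N$. We have $\xi_1=0$ because $\sg^{-1}\sg'\in\fh^\perp$. The statements for large $x$ follow from those near $(x,t)=(1,0)$ by homogeneity, where $x$ and $\eps$ have weights $h/2$ and $(h+2)/2$.
\end{proof}

\subsection{Stokes data}\label{stokes}
Fix $(t,\eps)\in B\times\widetilde{\C^*}$, and label directions at $x=\infty$ by $\tau=\arg(x^{1+2/h}/\eps)$. On any sector of $\tau$-opening less than $\pi$ there is a $G$-valued solution $\Xi$ of \eqref{oper} with
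\[\sg^{-1}\,\Xi\,e^{S/\eps}\to1\qquad(x\to\infty).\]
To see this, note that the equation for $u$ has Poincar\'e rank $h+2$ in the variable $x^{1/h}$, and invertible linear part. By \cite[Theorems 12.1 and 14.1]{W} it has a solution asymptotic to $\hat u$ on such a sector. Then \eqref{gauge} differs from $\xi$ by an integrable $\fh$-valued term.

By \eqref{dom}, on any ray with $|\tau-\tau_m|<\pi/h$ there is a unique $L_i$-valued solution $\Psi_{i,m}$ with
\[e^{\omega_{i,m}(S)/\eps}\,\sg^{-1}\Psi_{i,m}\to v_{i,m}.\]
It is independent of the ray, and equals $\Xi v_{i,m}$ whenever the sector of $\Xi$ contains such a ray. Similarly the rays with $|\tau-\tau_{m+h}|<\pi/h$ determine an $L_i^*$-valued solution $\Phi_{i,m}=\Xi v^*_{i,m}$. These solutions are entire in $x$, and the pairings $\Delta_i(k,l)=\Phi_{i,l}(\Psi_{i,k})$ are constant. Define
\[T_{i,m}(t,\eps)=\Delta_i(m,m+2).\]

\begin{lemma}\label{T}
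The functions $A_{i,m}=T_{i,m}$ and $p_\gamma=\exp(-2\pi\ii\,\gamma(R)/\eps)$ satisfy \eqref{Tsys}. Moreover $T_{i,m+2h}(t,e^{2\pi\ii}\eps)=T_{i,m}(t,\eps)$.
\end{lemma}

\begin{proof}
Let $\Xi$ and $\Xi'$ belong to small sectors around $\tau_m$ and $\tau_{m+h+2}$. Applying \eqref{minor} to $y=\Xi'^{-1}\Xi$ with $(k,l)=(m,m+2)$ gives
\[T_{i,m-1}T_{i,m+1}-\Delta_i(m+1,m+1)\,\Delta_i(m-1,m+3)=\prod_{j\sim i}T_{j,m}.\]
A single sector of opening less than $\pi$ contains rays defining both $\Psi_{i,k}$ and $\Phi_{i,k}$, so $\Delta_i(k,k)=1$. The substitution $x\mapsto e^{-2\pi\ii}x$ takes $\tau_{k-h}$ to $\tau_{k+h+4}$. So by \eqref{mon}, near $\tau_{k-h}$ we have
\[\Phi_{i,k+4}\sim\sg\,v^*_{i,k}\exp\big(\omega_{i,k}(S-2\pi\ii R)/\eps\big).\]
The same argument now gives $\Delta_i(k,k+4)=\exp(-2\pi\ii\,\omega_{i,k}(R)/\eps)$, which proves \eqref{Tsys}. Finally, replacing $\eps$ by $e^{2\pi\ii}\eps$ relabels $\tau_m$ as $\tau_{m+2h}$, and $\dot c^h$ is central.
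\end{proof}

\subsection{WKB asymptotics}
Consider the dense open set
\[M_+=\{t\in M:t+\lambda\be\in M\text{ for all }\lambda\geq0\}.\]
It meets every $\C^*$-orbit in $M$. It is connected, since any point can be moved close to $\be$ by increasing $t_n$ and rescaling. For $t\in M_+$ continue $S$ and $\xi_k$ from $+\infty$ along the real axis, and put
\[\hat\Pi=\Pi+\sum_{k\geq2}\eps^k\int_\R\xi_k\,dx,\qquad\Pi=\ii\pi R-2S(0).\]
Call a series \emph{Gevrey} if its $k$th coefficient is bounded by $C^{k+1}k!$, locally uniformly in the parameters. By Lemma \ref{gev}, $\hat\Pi$ is Gevrey with holomorphic coefficients on all of $M_+$.

\begin{lemma}\label{wkb}
\begin{itemize}
\item[(a)] The function $T_{i,m}$ is holomorphic on $B\times\widetilde{\C^*}$. It is bounded by $e^{C/|\eps|}$ when $|\eps|\leq1$ and $(t,\arg\eps)$ lies in a compact set.
\item[(b)] If $|\delta|<\pi/2+\pi/h$, then $\log T_{i,m}\sim\omega_{i,m}(\hat\Pi)/\eps$ as $\eps\to0$, uniformly for $(t,\arg\eps)$ near $(\be,\pi m/h+\delta)$.
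\end{itemize}
\end{lemma}

\begin{proof}
Write $\omega=\omega_{i,m}$ and $v=v_{i,m}$. Consider a half-line $e^{\ii\alpha}[s_0,\infty)$ with $|\tau-\tau_m|<\pi/h$, along which $t+x^2\be\in M$ and
\begin{equation}\label{prog}
\Re\big((\omega-\nu)(\xi)\,e^{\ii\alpha}/\eps\big)\geq0\quad\text{for all weights $\nu$ of $L_i$}.
\end{equation}
Let the superscript $N\geq1$ denote truncation after $\eps^N$, and put $S^N=S-\int_x^\infty(\hat\xi^N-\xi)$. For $u=\hat u^N$ the coefficient \eqref{gauge} is $\hat\xi^N+\eps^{N+1}q$, with $q$ uniformly integrable. Consider the Volterra equation
\[w(x)=v+\eps^N\int_x^\infty\exp\Big(\frac1\eps\int_x^y\big(\hat\xi^N-\omega(\hat\xi^N)\big)\Big)q(y)w(y)\,dy.\]
The exponential is bounded by \eqref{prog}. So the equation has a solution $w=v+O(\eps^N)$, holomorphic in the parameters and tending to $v$ at infinity. By uniqueness
\begin{equation}\label{psi}
\Psi_{i,m}=e^{-\omega(S^N)/\eps}\,\sg\,e^{\hat u^N}w.
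\end{equation}
The same applies to the solutions $\Phi$. Condition \eqref{prog} holds for large $s_0$ by \eqref{dom}, and (a) follows by using Gr\"onwall's inequality on the disc $|x|\leq s_0$.

For (b) take $\alpha=\delta/(1+2/h)$, so that $|\alpha|<\pi/2$ and $\tau=\tau_m$. At $t=\be$ we have $\xi=(1+x^2)^{1/h}\Lambda$. Along the whole ray the argument of $(1+x^2)^{1/h}e^{\ii\alpha}/\eps$ stays within $2|\alpha|/h<\pi/h$ of $\tau_m$. So \eqref{prog} holds with $s_0=0$, with a margin proportional to $|\xi/\eps|$, and persists for nearby $(t,\arg\eps)$.

The opposite ray $e^{-\ii\pi}x$ is a defining ray for $\Phi_{i,m+2}$. By \eqref{mon} the inequality needed there is again \eqref{prog}, and
\[\Phi_{i,m+2}(e^{-\ii\pi}x)\sim\sg(x)\,v^*_{i,m}\exp\big(\omega(\ii\pi R-S(x))/\eps\big)\qquad(x\to\infty).\]
Since $\sg$ is even when continued through $x=0$, we can use the single gauge transformation $\sg e^{\hat u^N}$ along the whole line. Pair \eqref{psi} with its analogue for $\Phi_{i,m+2}$ at $x=0$, and rotate the line of integration to $\R$. This gives (b).
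\end{proof}

\subsection{Central charges}
Let $\beta_{i,m}\in\hat\Gamma$ be the class of the character $A_{i,m}$. By (H1) these classes satisfy the mesh relation. So for $t\in M_+$ there is a unique series
\[-\frac{Z_t}\eps+\hat\vartheta,\qquad\hat\vartheta=\sum_{k\geq1}\vartheta_k(t)\,\eps^k,\]
with coefficients in $\Hom(\hat\Gamma,\C)$, whose value on $\beta_{i,m}$ is $\omega_{i,m}(\hat\Pi)/\eps$ and whose value on the class of $p_\gamma$ is $-2\pi\ii\,\gamma(R)/\eps$. The series $\hat\vartheta$ is Gevrey on $M_+$.

\begin{lemma}\label{per}
The restriction of $Z_t$ to $\Gamma$ gives $\nabla^{(0)}$-flat local co-ordinates on $M_+$. They satisfy $\eta_0(dZ(\gamma),dZ(\gamma'))=\pi\ii\la\gamma,\gamma'\ra$ and $Z_\be(\gamma_{i,m})\in\R_{>0}e^{\ii\pi m/h}$.
\end{lemma}

\begin{proof}
Since $X_{\cA_m,\gamma_{i,m}}=p_{\gamma_{i,m}}/\prod_{j\sim i}A_{j,m}$, we have $Z_t(\gamma)=\gamma(P)$, where
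\[P=2\pi\ii R+(1+c^{-1})\Pi=2\oint\xi\,dx.\]
The integral starts and ends at $x=0$ and runs anticlockwise round the boundary of a large upper half-disc. The second equality follows from \eqref{mon}.

Write $H$ for the Hessian of a function $F$ with respect to $D$. Then $dF$ is $\nabla^{(s)}$-flat precisely if
\[H(X,Y)=H(e,X*Y),\qquad H(e,UX)+dF((V+s)X)=0.\]
The function $\xi$ is a local inverse of $\fh\to B$ evaluated at $t+x^2\be$. So it satisfies these equations with $s=\frac12$ and with $U+x^2$ in place of $U$. For constant $X$ we have $x^2eX\xi+\frac12X\xi=\frac12(x\,X\xi)'$, whose integral vanishes. Hence $P$ satisfies the equations with $s=0$.

By flatness, the remaining claims can be checked at $t=\be$. There, by homogeneity, $\partial_k\xi=(1+x^2)^{-a_k}w_k$, where $\partial_k\mapsto w_k$ is an isometry $\cT_{M,\be}\to\fh$. By \eqref{mon} we have $cw_k=e^{2\pi\ii a_k}w_k$. Thus $P=\mathsf b(-1/h)\Lambda$ and $\partial_kP=\mathsf b(a_k)w_k$, where
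\[\mathsf b(a)=2\oint(1+x^2)^{-a}dx=\ii\sqrt\pi\,(1-e^{-2\pi\ii a})\frac{\Gamma(1-a)}{\Gamma(\frac32-a)}\qquad(a<1).\]
Now $\mathsf b(a_k)\neq0$ and $\mathsf b(-1/h)\in\R_{>0}e^{\ii\pi/h}$, which gives the first and last claims. The reflection formula gives
\[(a-\tfrac12)\,\mathsf b(a)\,\mathsf b(1-a)=2\pi\sin(2\pi a).\]
Since $g$ pairs $\partial_k$ with $\partial_l$ only if $a_k+a_l=1$, it follows that $\eta_0(dZ(\gamma),dZ(\gamma'))=\pi\ii((c-c^{-1})\gamma,\gamma')$. Now use \eqref{euler}.
\end{proof}

\subsection{The functions $X_{\cA,\beta}(t,\eps)$}
By Lemma \ref{T} the $T_{i,m}$ define a holomorphic map $B\times\widetilde{\C^*}\to\cV$. By Lemmas \ref{wkb}(b) and \ref{per}, the $T_{i,m}$ are not identically zero, and the pull-backs of the $X_{\cA_1,\gamma}$ for $\gamma$ in a basis of $\Gamma$ are algebraically independent. So by \eqref{tilt} every $X_{\cA,\beta}$ pulls back to a nonzero meromorphic function $X_{\cA,\beta}(t,\eps)$.

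\begin{lemma}\label{props}
\begin{itemize}
\item[(a)] All cluster variables and all $p_\gamma$ pull back to holomorphic functions satisfying the bound of Lemma \ref{wkb}(a).
\item[(b)] $X_{\cA[2],\beta}(t,e^{2\pi\ii}\eps)=X_{\cA,\beta}(t,\eps)$ for $\beta\in\hat\Gamma$.
\item[(c)] $X_{\cA,\gamma}(s\cdot t,s^{(h+2)/2}\eps)=X_{\cA,\gamma}(t,\eps)$ for $\gamma\in\Gamma$ and $s\in\widetilde{\C^*}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because these functions are regular on $\cV$. By \eqref{tilt} it is enough to prove (b) and (c) for $\cA=\cA_1$. Lemma \ref{per} and Section \ref{belt} give a stability condition $\sigma_*$ with central charge $Z_\be|_\Gamma$ and
\begin{equation}\label{gep}
\cA_{\sigma_*}(\phi)=\cA_m\qquad\text{for }\pi(m-1)/h<\phi<\pi m/h.
\end{equation}
Hence $\cA_m[2]=\cA_{m+2h}$, and (b) follows from Lemma \ref{T}. For (c), note that
\[1+X_{\cA_m,\gamma_{i,m}}^{-1}=\frac{\Delta_i(m-1,m+1)\,\Delta_i(m+1,m+3)}{\Delta_i(m+1,m+1)\,\Delta_i(m-1,m+3)}\]
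depends only on the lines spanned by the solutions $\Psi$ and $\Phi$. These are the lines of fastest decay. By \eqref{hom} the map $\psi(x)\mapsto s^\rho\psi(s^{-h/2}x)$ takes them to the corresponding lines for $(s\cdot t,s^{(h+2)/2}\eps)$.
\end{proof}

\section{Solving the Riemann--Hilbert problem}

In this section we extend the asymptotics of Lemma \ref{wkb}(b) from a neighbourhood of $\be$ to the whole of $M$. The analytic inputs are that $\hat\vartheta$ is Gevrey and that the cluster variables grow at most exponentially.

\subsection{Good pairs}
Consider pairs $(t_0,\sigma)\in M_+\times\Stab$ such that $\sigma$ has central charge $Z_{t_0}|_\Gamma$. They form a manifold which is locally isomorphic to $M_+$. Write
\[X_{\cA,\beta}(t,\eps)=\exp\big(-Z_t(\beta)/\eps+\vartheta_\cA(\beta)\big).\]
Call $(t_0,\sigma)$ \emph{good} if for each non-active $\phi$ we have $\vartheta_{\cA_\sigma(\phi)}\sim\hat\vartheta$ as $\eps\to0$, uniformly for $(t,\arg\eps)$ in a neighbourhood of $\{t_0\}\times[\phi-\frac\pi2,\phi+\frac\pi2]$. The pair $(\be,\sigma_*)$ is good, by Lemma \ref{wkb}(b) and \eqref{gep}.

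In these variables \eqref{tilt} is the map
\begin{equation}\label{jump}
\vartheta\mapsto\vartheta-\la\gamma,-\ra\log\big(1+e^{-Z_t(\gamma)/\eps+\vartheta(\gamma)}\big).
\end{equation}
For bounded $\vartheta$ it is exponentially close to the identity when $\eps$ makes an acute angle with $Z_t(\gamma)$. So by (H4), the validity of the expansion near a given direction $\arg\eps=\phi_0$ does not depend on the choice of non-active $\phi\in[\phi_0-\frac\pi2,\phi_0+\frac\pi2]$. By Lemma \ref{props}(b), goodness can therefore be tested with finitely many angles $\phi$. These remain non-active, with the same hearts, at nearby pairs. Hence \emph{goodness is an open condition}.

We use the Ramis--Sibuya theorem \cite[Chapter XI]{HS} in the following form. Suppose that bounded holomorphic functions, on sectors covering a punctured disc, have differences $O(e^{-1/C|\eps|})$ on the overlaps. Then they have a common Gevrey asymptotic expansion, uniformly in any holomorphic parameters. Up to an overall sign, its $k$th coefficient is
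\begin{equation}\label{CH}
\frac1{2\pi\ii}\sum\int(\text{difference})\,\eps^{-k-1}d\eps+O(C^k),
\end{equation}
with one integral along a short radial segment from $0$ in each overlap.

\begin{lemma}\label{mass}
Suppose $(t_0,\sigma)$ is good and $|\vartheta_k|\leq C^{k+1}k!$ near $t_0$. Then every $\sigma$-stable object has $|Z|\geq1/C$.
\end{lemma}

\begin{proof}
Stable objects remain stable under small deformations. So we may assume that $\sigma$ is generic, and that there is a unique pair $\pm\gamma_0$ of stable classes of least $|Z|$. By \eqref{jump}, the jump of $\vartheta_{\cA_\sigma(\phi)}$ across the ray of a stable class $\gamma$ is $-\la\gamma,-\ra e^{-Z(\gamma)/\eps}(1+O(\eps))$. Its contribution to \eqref{CH} is
\[-\frac{(k-1)!}{2\pi\ii\,Z(\gamma)^k}\big(\la\gamma,-\ra+o(1)\big)\qquad(k\to\infty).\]
The functional $\la\gamma_0,-\ra$ is nonzero on $\hat\Gamma$. For odd $k$ the contributions of $\pm\gamma_0$ add, and they dominate the rest. Hence $|Z(\gamma_0)|\geq1/C$.
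\end{proof}

\subsection{Unique continuation}

\begin{lemma}\label{closed}
A pair $(t_0,\sigma)$ which is a limit of good pairs is good.
\end{lemma}

\begin{proof}
Let $\dots<\ell_a<\ell_{a+1}<\cdots$ be the active angles of $\sigma$. Let $\cA^a$ be the heart on $(\ell_{a-1},\ell_a)$, and put $\vartheta^a=\vartheta_{\cA^a}$. For small $\delta,\eps_0>0$ put
\[\Sigma_a=\{0<|\eps|<\eps_0,\ \ell_{a-1}-\delta<\arg\eps<\ell_a+\delta\}.\]
By Lemma \ref{props}(b) we may regard these as finitely many sectors covering a punctured disc. Take a small ball $\cU$ around $t_0$. By (H4) and \eqref{jump}, the passage from $\cA^a$ to $\cA^{a+1}$ is a map $\vartheta\mapsto\vartheta+G_a(t,\vartheta,\eps)$. Here $G_a$ is holomorphic and $O(e^{-1/C|\eps|})$ for $t\in\cU$, $|\vartheta|<5$ and $\eps$ in the overlap around $\ell_a$. By hypothesis there is a ball $\cU'\Subset\cU$ such that $\vartheta^a\sim\hat\vartheta$ uniformly on $\cU'\times\Sigma_a$ for all $a$.

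\emph{Step 1: a local model.} Suppose $g_a$ are holomorphic functions on the overlaps with $|g_a|\leq|\eps|/\eps_0$. Split them using a partition of unity in $\arg\eps$, and correct the pieces by the Cauchy transform of their common $\bar\partial$-derivative. This gives holomorphic functions $\mathcal K_a(g)$ on $\Sigma_a$ with $\mathcal K_{a+1}(g)-\mathcal K_a(g)=g_a$. They are linear in $g$ and bounded independently of $\eps_0$. For small $\eps_0$ the equations
\[H_a=w+\mathcal K_a\big((G_b(t,H_b,\eps))_b\big)\]
are therefore solved by contraction. We obtain holomorphic maps $H_a(t,w,\eps)$ on $\cU\times\{|w|<4\}\times\Sigma_a$ with
\[|H_a-w|<\tfrac1{10},\qquad H_{a+1}=H_a+G_a(t,H_a,\eps).\]
Their inverses $H_a^{-1}$ in the variable $w$ are defined on $|\vartheta|<2$, and differ by exponentially small terms on the overlaps. So they have a common Gevrey expansion. Substituting $\hat\vartheta$ into it gives a series $\hat\chi=\sum_{k\geq0}\chi_k(t)\eps^k$ with $|\chi_0|\le\frac1{10}$. It is Gevrey on $\cU$, since Gevrey series are closed under composition.

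\emph{Step 2: an improved estimate.} For $t\in\cU'$ and small $\eps$, the functions $H_a^{-1}(t,\vartheta^a,\eps)$ are bounded and agree on the overlaps. They define a function $\chi$, holomorphic at $\eps=0$, with Taylor series $\hat\chi$. Thus $|\chi_k|\leq C^k$ on $\cU'$. Let $\cU''\Subset\cU$ be a ball containing $t_0$ and the closure of $\cU'$. The two-constants theorem gives $\varrho\in(0,1)$ such that
\[\sup_{\cU''}|F|\leq\big(\sup_{\cU'}|F|\big)^{\varrho}\big(\sup_{\cU}|F|\big)^{1-\varrho}\]
for all holomorphic $F$ on $\cU$. Hence $|\chi_k|\leq(Ck^{1-\varrho})^k$ on $\cU''$ for $k\ge1$.

\emph{Step 3: comparison.} Put
\[\tilde\chi=\sum_{k\leq1/|\eps|}\chi_k\eps^k,\qquad\tilde\vartheta^a=H_a(t,\tilde\chi,\eps).\]
On $\cU''$ the $k$th term of the sum is at most $(C|\eps|^\varrho)^k$. So for small $\eps$ the function $\tilde\vartheta^a$ is holomorphic in $t\in\cU''$. Moreover $\tilde\chi\sim\hat\chi$, and hence $\tilde\vartheta^a\sim\hat\vartheta$, uniformly on $\cU''$. On $\cU'$ we have $\tilde\vartheta^a-\vartheta^a=O((C|\eps|)^{1/|\eps|})$, which is $O(e^{-L/|\eps|})$ for every $L$.

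Let $\beta$ run over the basis of $\hat\Gamma$ given by the cluster variables of $\cA^a$ and the $p_{\gamma_j}$. By Lemma \ref{props}(a) the function
\[X_{\cA^a,\beta}(t,\eps)\,e^{Z_t(\beta)/\eps}-e^{\tilde\vartheta^a(\beta)}\]
is holomorphic in $t\in\cU''$ and bounded there by $e^{C/|\eps|}$. It is $O(e^{-L/|\eps|})$ on $\cU'$ for every $L$. By the two-constants theorem the same is true near $t_0$. Thus $\vartheta^a\sim\hat\vartheta$ on $\Sigma_a$, uniformly near $t_0$. As this covers every direction, the pair is good.
\end{proof}

\begin{lemma}\label{all}
Every point of $M_+$ belongs to a good pair.
\end{lemma}

\begin{proof}
The set $M_+$ is connected and $Z|_\Gamma$ is a local isomorphism. So any point can be joined to $\be$ by finitely many segments, on each of which either $\Im Z|_\Gamma$ or $\Re Z|_\Gamma$ is constant. Take a segment of the first kind starting at a good pair, and let $S_j$ be the simple objects of its heart $\cP(0,1]$. The numbers $Z_t(S_j)$ stay in the union of the upper half-plane and $\R_{<0}$ until one of them vanishes. Until then they define a path of stability conditions with this heart. The resulting pairs are good, by openness and Lemma \ref{closed}. The $S_j$ are stable, so by Lemma \ref{mass} the $Z_t(S_j)$ are bounded away from $0$. Hence the path reaches the end of the segment. For segments of the second kind use $\cP(\frac12,\frac32]$.
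\end{proof}

\subsection{Proof of Theorem \ref{main}}
Every $\C^*$-orbit in $M$ meets $M_+$. So by Lemmas \ref{all} and \ref{props}(c), near each $t_0\in M$ there is a local isomorphism $t\mapsto\sigma(t)\in\Stab$ with the following property. For each angle $\phi$ which is non-active at $t_0$, and each $\gamma\in\Gamma$,
\begin{equation}\label{asy}
X_{\cA_{\sigma(t_0)}(\phi),\gamma}(t,\eps)=\exp\big(-Z_{\sigma(t)}(\gamma)/\eps+O(\eps)\big),
\end{equation}
uniformly for $(t,\arg\eps)$ near $\{t_0\}\times[\phi-\frac\pi2,\phi+\frac\pi2]$.

Along $\arg\eps=\phi+\frac\pi2$ the co-ordinates of all the simple classes tend to $0$. By Lemma \ref{cone} and \eqref{br}, property \eqref{asy} therefore determines $\sigma(t_0)$ up to the action of $\Br$. So the local maps glue to a local isomorphism $f\colon M\to\Stab/\Br$, whose central charges have weight $(h+2)/2$. Part (i) now follows from Lemma \ref{per}, the density of $M_+$, and Theorem \ref{A}.

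For a non-active ray $r=\R_{>0}e^{\ii\phi}$ define
\[X_{r,\gamma}(t,\theta,\eps)=X_{\cA_{\sigma(t)}(\phi),\gamma}(t-\eps\theta,\eps),\qquad|\arg\eps-\phi|<\tfrac\pi2.\]
This depends only on $r$ by Lemma \ref{props}(b). It is flat by Lemmas \ref{flat} and \ref{props}(c), and satisfies (RH1) by construction. Since $Z_{\sigma(t-\eps\theta)}(\gamma)=Z_{\sigma(t)}(\gamma)-\eps\theta(\gamma)+O(\eps^2)$, condition (RH2) follows from \eqref{asy}.

Next we prove the Poisson property. Fix a basis $(\gamma_j)$ of $\Gamma$, and put $\Omega=\bigwedge_jd\log X_{\cA,\gamma_j}$. Let $\Omega'$ be the contraction of $\Omega$ with the bivector $\pi_\Gamma$ defined by $\pi_\Gamma(d\log X_\gamma,d\log X_{\gamma'})=\la\gamma,\gamma'\ra$. Both forms are preserved by \eqref{tilt}, so they are regular on $\cV$. Their pull-backs are thus holomorphic forms on $B$, depending holomorphically on $\eps$, and single-valued in $\eps$ by Lemma \ref{props}(b). By \eqref{asy} we have $\eps\,d\log X_\gamma=-dZ(\gamma)+O(\eps^2)$ in every direction, for a suitable heart. So $\eps^n\Omega$ and $\eps^{n-2}\Omega'$ are holomorphic at $\eps=0$ and have no linear term in $\eps$.

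These two forms have weights $n(h+2)/2$ and $(n-2)(h+2)/2$, and $\eps^2$ has weight $h+2$. A nonzero homogeneous holomorphic $n$-form on $B$ has weight at least $n(h+2)/2$. For an $(n-2)$-form the weight is at least $n(h+2)/2-2h$, which exceeds $(n-4)(h+2)/2$. Hence both forms are independent of $\eps$, and equal to their values at $\eps=0$. It follows that $\pi_\Gamma$ pulls back to $\eps^2\eta$, where $\eta=\eta_0/\pi\ii$. Since $\eta$ is constant in the co-ordinates $t_k$, the map $\theta\mapsto t-\eps\theta$ takes $\eta$ to $\eps^2\eta$. This completes (ii).

For (iii) put $\zeta=\eps^{-1/(h+2)}$ and $\theta=\sum v_k\partial_k$. By Lemma \ref{props}(c), $X_{r,\gamma}$ is the value of a fixed meromorphic function on $B$ at the point with co-ordinates $\zeta^{2d_k}t_k-\zeta^{2d_k-h-2}v_k$. Under the hypothesis these are polynomials in $\zeta$. By (RH2) this curve is not contained in the zeroes or poles of the function. So $X_{r,\gamma}$ is a nonzero meromorphic function at $\zeta=0$, and (RH3) holds.\qed

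\section{Rigidity of compatible structures}

In this section we prove Theorem \ref{rigid}. The linear data of $J'$ depend only on its cubic term, so (iii) implies (i) and (ii). That (i) implies (iii) follows from the proof of Theorem \ref{A}, since $\eta\neq0$. It remains to assume (ii) and show that the tensor $N$ which Lemma \ref{cubic} attaches to $J'$ vanishes.

We have $\nabla^{J'}=D+VN$, so $VN_X$ and $N_XV$ are holomorphic on $B$. The operator $V$ is constant and diagonalisable, so $V=VV'V$ for a constant $V'$, and the right side of \eqref{N} is holomorphic. Since $e$ lies in the image of $V$ and $N$ is symmetric, $N_e$ is holomorphic too. Taking $Y=e$ in \eqref{N} shows that $\partial N/\partial t_n$ is holomorphic on $B$. Each line in the direction $e$ meets $B\setminus M$ in finitely many points, so $N$ extends holomorphically to $B$.

By homogeneity, $g(N_{\partial_j}\partial_k,\partial_l)$ is then a polynomial of weight $h+2-d_j-d_k-d_l$. This weight is less than $h$, and is negative if one of the indices is $n$. So $N$ is independent of $t_n$, and $N_e=0$.

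Put $K'=K+N$. The Frobenius condition says that the operators $(K'_E)^{-1}K'_X$ commute. Hence so do the operators $(K'_e)^{-1}K'_X=m_X+UN_X$. Thus
\[X\circ Y=X*Y+UN_XY\]
is a commutative associative product with unit $e$. It makes the free $\C[t]$-module $\cT$ of polynomial vector fields into a graded algebra, with $\partial_k$ in degree $h-d_k$.

Since $U$ vanishes at the origin, $\cT/(t)\cT$ is the Jacobi algebra. It is generated by variables $y_a$ of positive degree, subject to the partial derivatives of a polynomial of degree $h$. These relations have degree less than $h$. By freeness and the graded Nakayama lemma, $\cT$ is the quotient of $\C[t][y_a]$ by homogeneous lifts of the relations. For degree reasons $t_n$ occurs neither in these lifts nor in homogeneous polynomials representing the $\partial_k$. So the structure constants of $\circ$ are independent of $t_n$. But $*$ and $N$ are independent of $t_n$, while $\partial U/\partial t_n$ is the identity. Hence $N=0$.\qed

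\begin{remark}
For A$_2$ the weights alone force $N=0$. So every Joyce structure as in Theorem \ref{rigid} whose linear connection extends over the discriminant is compatible, which accounts for the theorem of \cite{B}. For A$_3$ the tensor $dt_1^{\otimes3}$ has the right weight and solves \eqref{N}. The Frobenius condition therefore cannot be dropped from (ii).
\end{remark}

\section{Behaviour at infinity}

In this section we prove Theorem \ref{nogo}. Suppose that such a family exists; we may take $\cU$ connected. The Dynkin diagram is connected and $n\geq2$, so no simple class lies in the kernel of $\la-,-\ra$. By the Poisson condition, no factor $1+X_\gamma$ in \eqref{tilt} can vanish identically. So (RH1) defines meromorphic functions $X_{\cA,\gamma}$ on $\cU\times\widetilde{\C^*}$ for all hearts $\cA$, and they satisfy the relation of Lemma \ref{props}(b).

Put $Y_{i,m}=X_{\cA_m,\gamma_{i,m}}^{-1}$. By \eqref{tilt} these functions solve the Y-system
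\begin{equation}\label{Y}
Y_{i,m-1}Y_{i,m+1}=\prod_{j\sim i}(1+Y_{j,m}),
\end{equation}
which has period $2h+4$ in $m$ \cite{FZ3}. Since $\cA_m[2]=\cA_{m+2h}$, we get
\begin{equation}\label{four}
Y_{i,m}(\theta,e^{2\pi\ii}\eps)=Y_{i,m+4}(\theta,\eps).
\end{equation}
In particular the $Y_{i,m}$ are single-valued functions of $\zeta=\eps^{-1/(h+2)}$.

Each $Y_{i,m}$ is a product of cluster variables divided by $p_{\gamma_{i,m}}$, so it is a Laurent polynomial in every system $X_r$. By (RH3), for each $\theta$ there is a $k$ with $|Y_{i,m}|\leq|\zeta|^{-k}$ for $0<|\zeta|<1/k$. By Baire's theorem we can shrink $\cU$ so that $k$ is uniform. Shrinking again, we have $Y_{i,m}=\zeta^{n_{i,m}}u_{i,m}$, with $n_{i,m}\in\mathbb Z$ and $u_{i,m}$ holomorphic and non-vanishing near $\zeta=0$.

Fix $(i,m)$. The vector field $\delta=\{\log u_{i,m},-\}$ is regular at $\zeta=0$, and the Poisson condition gives $\delta(u_{j,m\pm1})=\pm u_{j,m\pm1}$ for $j\sim i$. By \eqref{Y},
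\[\frac{Y_{i,m+2}}{Y_{i,m-2}}=\prod_{j\sim i}\frac{1+Y_{j,m+1}}{1+Y_{j,m-1}}.\]
By \eqref{four} the left side is holomorphic at $\zeta=0$, where it equals a root of unity. Applying $\delta\log$ gives
\[\sum_{j\sim i}\Big(\frac{Y_{j,m+1}}{1+Y_{j,m+1}}+\frac{Y_{j,m-1}}{1+Y_{j,m-1}}\Big)\Big|_{\zeta=0}=0.\]
Each term equals $0$, $u/(1+u)$ or $1$, according as the exponent $n_{j,m\pm1}$ is positive, zero or negative. Along a flow line of $\delta$ we have $u=u_0e^{\pm s}$, so the identity continues analytically to all $s$. As $s\to\pm\infty$ every term tends to $0$ or $1$, and a term with non-positive exponent tends to $1$ in at least one of the two limits. So all the exponents are positive. As $(i,m)$ was arbitrary, every $Y_{j,m}$ vanishes at $\zeta=0$. This contradicts \eqref{Y}.\qed

\end{document}
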